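# Asymptotically Flat Magnetic Black Holes to All Orders in α′

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The exact throat found by Giddings, Polchinski and Strominger for the extremal charge $Q$ magnetic black hole of the heterotic string is joined to an asymptotically flat exterior, to all orders in $\alpha'$. With only the monopole field present, the solution is shown to exist and to be unique at every order, with coefficients that are polynomials in $e^{-2\Phi}$. With an $SU(2)$ sphaleron added at the mouth, the solution is obtained in closed form. This second solution is non-supersymmetric and unstable, but its mass $M=Q/2$ is uncorrected. The sphaleron is then used to find the mass of the pure monopole solution,
$$M=\frac Q2-\frac1{10Q}-\frac{11}{900Q^3}+O(Q^{-5})\qquad(\alpha'=2).$$
The arguments are perturbative and do not cover $Q=0,\pm1$.

## 1. Introduction

A conformal field theory describes a black hole only partially if it omits the region from which the mass is measured. Giddings, Polchinski and Strominger (GPS) [1] solved the throat of the extremal magnetic black hole of [2] exactly, as a linear dilaton times an orbifold of the $SU(2)$ WZW model. They also found the operator that begins to widen the throat. Whether this deformation really leads to flat space was left as one of their main open problems.

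Later work produced exact dyonic throats [3] and throats for other non-supersymmetric heterotic branes, with exteriors treated in supergravity [4]. Beyond supergravity, the exterior of the GPS black hole is known to first order in $\alpha'$, from Natsuume [5] and from the general four-charge analysis of [6]. All-orders exteriors were found by Kallosh and Ortín [7] and by Cvetič and Tseytlin [8], but for supersymmetric black holes. There the magnetic field is a graviphoton, and the throat is a different heterotic background.

In this paper the GPS throat is connected to flat space to all orders, in two ways. The first uses no fields beyond those of [1]. We show that there is exactly one solution as a power series in $1/Q^2$. Each coefficient is a polynomial in $e^{-2\Phi}$, and so is bounded all the way from the bottom of the throat to infinity. The proof uses only the locality of the effective action and one exact scaling dimension from [1].

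The second solution is given in closed form. It has the uncorrected metric, dilaton and Maxwell field of [2], together with an $SU(2)$ field that is pure gauge both in the throat and at infinity. The sigma model is the one used in [7,8], and we rely on the non-renormalization theorem used there. Our observation is that reversing its world-sheet orientation puts the extended supersymmetry on the left, where it still protects the background, and turns the throat into that of GPS. The $SU(2)$ field is then a sphaleron. Sphalerons on such throats were found in the two-derivative theory by Donets and Gal'tsov [9].

The two solutions are closely related. Through order $\alpha'^2$, the mass of the first is that of a black hole carrying a sphaleron whose action has the wrong sign. This reduces the calculation to a few elementary integrals. To our knowledge the $\alpha'^2$ term is new. The $\alpha'$ term is twice the value given in [5], so we derive it in two ways.

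Section 2 collects the facts we need. In section 3 the all-orders field equations are put in a form that is regular at both ends of the spacetime, and in section 4 they are solved. Section 5 gives the closed-form solution and section 6 the mass. We work at string tree level throughout.

## 2. Review of Low-Energy Solutions

We use the conventions of [1], with $\alpha'=2$, $Q>0$, Newton's constant equal to one, and $\Phi=0$ at infinity. The leading action is
$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,e^{-2\Phi}\Big(R+4(\nabla\Phi)^2-\tfrac12F_{\mu\nu}F^{\mu\nu}\Big).\tag{2.1}$$
The extremal black hole is
$$ds^2=-dt^2+U^2d\vec y^{\,2},\qquad e^{2\Phi}=U,\qquad F=*dU,\qquad U=1+\frac Qy,\tag{2.2}$$
where $*$ is the flat three-dimensional dual. The sign of $F$ can be reversed by charge conjugation. The mass is $Q/2$.

It is convenient to use $\rho=e^{-2\Phi}$ as the radial coordinate. If $x$ is proper distance and $f$ is the radius of the two-sphere, (2.2) reads
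$$f=\frac Q{1-\rho},\qquad \frac{d\rho}{dx}=\frac{\rho(1-\rho)^2}{Q}.\tag{2.3}$$
The throat is at $\rho\to0$ and spatial infinity is at $\rho=1$.

We take two results from [1].

(i) The monopole sigma model on $S^2$ has a fixed point, which is the $Z(2Q+2)$ orbifold of the $SU(2)$ WZW model at level $k=2(Q^2-1)$. The exact throat is its product with time and a linear dilaton $e^{-2\Phi}\propto e^{x/Q}$. In this background $e^{\beta x}$ has left and right weight $-\frac12\beta(\beta+1/Q)$. There is no spacetime supersymmetry.

(ii) The operator that changes the radius of the sphere is a superconformal primary of weights $(1+Q^{-2},\frac12+Q^{-2})$.

Since the curvature of (2.2) is everywhere at most of order $1/Q^2$, the $\alpha'$ expansion is an expansion in $1/Q^2$. By a solution to all orders we mean a solution as a formal power series in this parameter.

## 3. The Radial Equations

We seek a product of a free time coordinate, an internal CFT, and a three-dimensional heterotic sigma model with
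$$ds_3^2=dx^2+f(x)^2d\Omega_2^2,\qquad F=Q\epsilon_2,\qquad H=0,\qquad e^{-2\Phi}=\rho(x).\tag{3.1}$$
The first two factors are spectators, so only the three-dimensional model needs to be made conformal.

We use the standard structure of sigma model perturbation theory [10]. The conditions for conformal invariance follow from a covariant action, whose Lagrangian is $e^{-2\Phi}$ times a series of polynomials in the curvature, $F$, $H$, $\nabla\Phi$ and their covariant derivatives. Counting $F$ as one derivative, the $n$th correction has $2n+2$ derivatives. Its coefficients will not be needed, and any renormalization scheme may be used.

The equations for the gauge field and for $B_{\mu\nu}$ hold identically. By rotational invariance they are proportional to a radial vector and to $\epsilon_2$ respectively. Both are odd under the antipodal map of $S^2$ combined with charge conjugation, while (3.1) is even.

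Let $p=f'/f$ and $q=\rho'/\rho$, with primes denoting $d/dx$. After an integration by parts the leading Lagrangian is
$$L_0=\rho f^2\Big(2p^2+4pq+q^2+\frac2{f^2}-\frac{Q^2}{f^4}\Big).\tag{3.2}$$
Restore a lapse by $dx\to Ndx$. Let $E_N,E_f,E_\rho$ be the variations of the full action with respect to $\ln N,\ln f,\ln\rho$, divided by $\rho f^2$. We impose the two equations
$$\begin{aligned}0&=\tfrac12(E_\rho-E_f-E_N)=q'+q^2+2pq-\frac{Q^2}{f^4}+\dots,\\ 0&=E_N=\frac2{f^2}-\frac{Q^2}{f^4}-2p^2-4pq-q^2+\dots,\end{aligned}\tag{3.3}$$
where the dots are the corrections.

Reparametrization invariance gives the exact identity
$$pE_f+qE_\rho=E_N'+(2p+q)E_N.$$
With (3.3) it implies $(p+q)E_f=0$. At leading order $p+q=(1-\rho)/Q$, which is nonzero for $\rho<1$. Thus (3.3) implies all the field equations.

Now define
$$s=\frac Qf,\qquad \mu=\frac{f^2q}{Q},\qquad \vartheta=\rho\frac d{d\rho},$$
and regard $s$ and $\mu$ as functions of $\rho$. Then
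$$\frac1f=\frac sQ,\quad p=-\frac{\mu s\,\vartheta s}{Q},\quad q=\frac{\mu s^2}{Q},\quad \frac{Q}{f^2}=\frac{s^2}{Q},\quad \frac d{dx}=\frac{\mu s^2}{Q}\,\vartheta .\tag{3.4}$$

In an orthonormal frame, every tensor in the field equations is a polynomial in $1/f$, $p$, $q$, $Q/f^2$ and their $x$ derivatives. This is because the sectional curvatures are $-p'-p^2$ and $f^{-2}-p^2$, and covariant derivatives of rotationally invariant tensors involve only $d/dx$ and $p$.

Each of the four basic quantities in (3.4) contains a factor $s/Q$. A derivative supplies one more, since
$$\frac d{dx}\big(s^jP\big)=\frac{s^{j+1}}Q\,\mu\,(jP\,\vartheta s+s\,\vartheta P).$$
A term with $j$ derivatives is therefore $(s/Q)^j$ times a polynomial in $s$, $\mu$ and their $\vartheta$ derivatives.

Dividing the first of eqs. (3.3) by $s^4/Q^2$ and the second by $s^2/Q^2$, we obtain
$$\begin{aligned}\mu^2+\mu\,\vartheta\mu&=1+\sum_{n\ge1}Q^{-2n}s^{2n-2}P_n,\\ 2\mu^2(s-\vartheta s)^2&=2+s^2(\mu^2-1)+\sum_{n\ge1}Q^{-2n}s^{2n}\tilde P_n.\end{aligned}\tag{3.5}$$
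Here $P_n$ and $\tilde P_n$ are polynomials in $s$, $\mu$ and their $\vartheta$ derivatives, with constant coefficients. No negative powers of $s$ or $\rho$ occur. The solution (2.3) is $s=1-\rho$, $\mu=1$.

## 4. Solution to All Orders

Expand
$$s=1-\rho+\sum_{n\ge1}Q^{-2n}s_n(\rho),\qquad \mu=1+\sum_{n\ge1}Q^{-2n}\mu_n(\rho).\tag{4.1}$$
We require the coefficients to be smooth for $0<\rho\le1$ and bounded as $\rho\to0$. We also require $s_n(1)=0$, which says that $\Phi$ vanishes at infinity. We will show that (3.5) has exactly one such solution and that every $s_n$ and $\mu_n$ is a polynomial.

At order $n$ the equations are
$$(\vartheta+2)\mu_n=A_n,\qquad 4(1-\vartheta)s_n+\big[4-2(1-\rho)^2\big]\mu_n=B_n,\tag{4.2}$$
where $A_n$ and $B_n$ are polynomials in the lower coefficients and their $\vartheta$ derivatives.

Uniqueness is immediate. The homogeneous solution $\mu_n\propto\rho^{-2}$ is unbounded, and the remaining one, $s_n\propto\rho$, violates $s_n(1)=0$.

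For existence, consider the ring
$$\mathcal R=\mathbb R\oplus\rho\,\mathbb R[\rho,\ln\rho],$$
which is closed under $\vartheta$. On $\rho^j$ times polynomials in $\ln\rho$, the operator $\vartheta$ acts as $j+d/d\ln\rho$. Hence $\vartheta+2$ is invertible on $\mathcal R$. The operator $1-\vartheta$ is invertible on the terms with $j\ne1$, and on those with $j=1$ it is onto, with kernel spanned by $\rho$.

If the lower coefficients lie in $\mathcal R$, so do $A_n$ and $B_n$. The first of eqs. (4.2) then gives $\mu_n\in\mathcal R$. The second gives $s_n\in\mathcal R$ up to a multiple of $\rho$, which is fixed by $s_n(1)=0$. By induction there is no obstruction at any order.

Next we identify the two ends. As $\rho\to0$ the solution tends to constants $(s_*,\mu_*)$, which solve (3.5) with all $\vartheta$ derivatives set to zero. This is a round sphere of constant radius times a linear dilaton. Equations (4.2) at $\rho=0$ show that there is only one such series with leading term $(1,1)$. It is therefore the throat (i).

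At $\rho=1$ we have $s=0$, so the second of eqs. (3.5) gives $(\mu\,\vartheta s)^2=1$. Since $f'=-\mu\,\vartheta s$, it follows that $f'=1+O(1/f)$, and the metric is asymptotically flat. Also $f^2\rho'=Q\rho\mu$, so that $\rho=1-Q\mu(1)/f+\dots$. The Einstein metric has $g_{tt}=-\rho$, and therefore
$$M=\tfrac12Q\,\mu(1).\tag{4.3}$$
A change of scheme alters the fields by terms with at least two derivatives. These are $O(f^{-2})$ and do not affect $M$.

It remains to exclude the logarithms. The terms of degree one in $\rho$, with their logarithms, solve the equations linearized about $(s_*,\mu_*)$. This linear system has constant coefficients in $\vartheta$. At leading order its determinant is proportional to $(\vartheta+2)(1-\vartheta)$. The simple zero at $\vartheta=1$ persists order by order and gives a mode
$$(\delta s,\delta\mu)=\rho^{\nu}\,\big(1,O(Q^{-2})\big),\qquad \nu=1+O(Q^{-2}).\tag{4.4}$$
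Any solution of degree one is a multiple of (4.4), expanded in $1/Q^2$. Indeed, its lowest nonvanishing order must be proportional to $(\rho,0)$, so multiples of (4.4) can be subtracted one order at a time.

The mode (4.4) changes the radius of the sphere at fixed charge. It is thus the operator (ii), dressed with $\rho^\nu=e^{\nu x/Q}$. Its total weights must be $(1,\frac12)$, which requires
$$\frac1{Q^2}-\frac{\nu(\nu+1)}{2Q^2}=0.$$
So $\nu=1$ exactly, and the terms of degree one contain no logarithms.

Now suppose that all coefficients below order $n$ are polynomials. Then $A_n$ and $B_n$ are polynomials, and the only logarithm that (4.2) could generate is a term $\rho\ln\rho$ in $s_n$. We have just excluded it. By induction all coefficients are polynomials.

In summary, the deformation (ii) of the GPS throat integrates, at every order in $\alpha'$, to a unique asymptotically flat solution that is polynomial in $e^{-2\Phi}$.

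## 5. An Exact Solution with a Sphaleron

We use the following result, due to Howe and Papadopoulos and to Callan, Harvey and Strominger [11], in the form given in section 3 of [8]. Let $g$ be a four-dimensional hyperkähler metric and $U$ a harmonic function on it. The $(1,1)$ sigma model with metric $Ug$, torsion $\pm*_gdU$ and dilaton $e^{2\Phi}=U$ has four supersymmetries of one chirality. There is a scheme in which it is conformal to all orders with these fields uncorrected. If it is asymptotically free of curvature and dilaton gradient, its central charge has the free value.

The sign of the torsion is immaterial for this statement, since the two signs are exchanged by world-sheet parity. It does matter when the model is used as a heterotic background.

Take $g=U d\vec y^{\,2}+U^{-1}(dz+A)^2$ with $dA=F=*dU$, and allow any number of centers,
$$U=1+\sum_a\frac{Q_a}{|\vec y-\vec y_a|}.\tag{5.1}$$
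Choose the sign of the torsion so that the bosonic Lagrangian is
$$L=\partial z\bar\partial z+2A_i\,\partial y^i\bar\partial z+(U^2\delta_{ij}+A_iA_j+B_{ij})\,\partial y^i\bar\partial y^j.\tag{5.2}$$
Here $B_{ij}$ is chosen to make the torsion proportional to $(dz+A)\wedge F$, and it vanishes for one center. As in [1], the holomorphic side is the right-moving, supersymmetric side of the heterotic string.

In the frame $e^i=Udy^i$, $e^4=dz+A$, with $\chi_i=\partial_iU/U^2$, we have $F_{ij}=\epsilon_{ijk}\chi_k$. The Levi-Civita connection is
$$\omega_{ij}=\chi_je^i-\chi_ie^j-\tfrac12F_{ij}e^4,\qquad \omega_{4i}=\tfrac12F_{ij}e^j.$$
The torsion adds $\pm\frac12F_{ij}e^4$ to $\omega_{ij}$ and $\pm\frac12F_{ij}e^j$ to $\omega_{4i}$.

The $z$ equation of motion is $\bar\partial(\partial z+A_i\partial y^i)=0$. The right-moving fermions therefore couple to the connection for which $e^4$ is parallel, which has the lower sign. The left-moving fermions couple to the other one,
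$$\Omega_{ij}=\chi_je^i-\chi_ie^j,\qquad \Omega_{4i}=\epsilon_{ijk}\chi_k\,e^j.\tag{5.3}$$

This connection has no component along $e^4$. It also obeys $\Omega_{4k}=\frac12\epsilon_{kij}\Omega_{ij}$, so it takes values in an $su(2)$ subalgebra of $so(4)$. With the normalization $G^k=dW^k+\frac12\epsilon_{kij}W^i\wedge W^j$, the $SU(2)$ gauge field is
$$W^k=-2\Omega_{4k}=2\epsilon_{kij}\,\partial_i\ln U\,dy^j.\tag{5.4}$$
We now regard the four left-moving fermions as current algebra fermions. The $(1,1)$ model becomes a heterotic model with gauge field (5.4), in an $SU(2)$ at level one.

The coordinate $z$ can be removed. Neither (5.2) nor (5.4) involves $z$ in any interaction other than $A_i\partial y^i\bar\partial z$, and the same is true of its superfield in $(0,1)$ superspace. In perturbation theory $\bar\partial z$ enters only through its correlators, which are those of a free left-moving $U(1)$ current.

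We may therefore replace $\bar\partial z$ by a suitably normalized current $\bar\lambda_L\lambda_L$ of the gauge fermions. This is the usual equivalence between toroidal and gauge currents [12]. It changes only contact terms, which amount to a change of scheme. The result is the heterotic coupling to the monopole field $A$, and its normalization agrees with (2.1), since the Kaluza-Klein and winding vectors each contribute $-\frac14F^2$. The right-moving part of $z$ and its superpartner are spectators.

Thus the fields
$$ds^2=-dt^2+U^2d\vec y^{\,2},\quad e^{2\Phi}=U,\quad F=*dU,\quad W^k=2\epsilon_{kij}\,\partial_i\ln U\,dy^j\tag{5.5}$$
solve heterotic string theory to all orders in $\alpha'$. This holds in any compactification whose gauge group contains a level one $SU(2)$ commuting with the monopole $U(1)$. The mass is read from the $1/y$ term in $U$, which is scheme independent, and is exactly $\frac12\sum_aQ_a$.

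For one center, with $\vec n=\vec y/y$,
$$W^k=(w-1)\,\epsilon_{kij}n^idn^j,\qquad w=\frac{y-Q}{y+Q}=2\rho-1,\tag{5.6}$$
$$G^k_{\mu\nu}G^{k\mu\nu}=\frac{4w'^2}{f^2}+\frac{2(1-w^2)^2}{f^4}.\tag{5.7}$$
At infinity $G$ falls as $y^{-3}$, so there is no $SU(2)$ charge.

In the throat $w\to-1$, and $W$ becomes the gauge transform of zero by $i\vec n\cdot\vec\sigma$, which is regular on $S^2$. The four fermions are then free and join the internal theory. What remains is exactly the GPS throat, and in particular the solution is not supersymmetric. The same is true at each center of (5.1).

As a check, let $b=\rho(1-\rho)$. The energy of a field of the form (5.6) on the background (2.3), from the term $-\frac14G^2$ in the Lagrangian, is
$$E[w]=\frac1{8Q}\int_0^1d\rho\,\Big[2b^2(\partial_\rho w)^2+(1-w^2)^2\Big].\tag{5.8}$$
The Yang-Mills equation is $\partial_\rho(b^2\partial_\rho w)=w(w^2-1)$. For $w=2\rho-1$ both sides equal $-4bw$. The energy is $1/(10Q)$.

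The solution is unstable at large $Q$, where back-reaction on the fluctuations of $w$ is small. For $\delta w=\eta\,b$,
$$\delta E=\frac{\eta^2}{4Q}\int_0^1d\rho\;b^2(4w^2-1)=-\frac{\eta^2}{280\,Q}.$$
This variation is normalizable, since the kinetic norm is proportional to $\int d\rho\,\delta w^2/(1-\rho)^2$.

## 6. The Mass

We return to the solution of section 4. By the equivalence used above, it may be described by the Kaluza-Klein form (5.2) with no Yang-Mills field.

The heterotic action for such a background is known through order $\alpha'^2$ from Bergshoeff and de Roo [13]. It is the action of supergravity coupled to an auxiliary Yang-Mills field $\mathcal W$, with the signs of both its kinetic and Chern-Simons terms reversed. The field $\mathcal W$ is set equal to the left-moving connection $\Omega$, built with the full torsion. Further terms begin at order $\alpha'^3$. It is also shown in [13] that $\Omega$ solves the Yang-Mills equation for $\mathcal W$ whenever the leading supergravity equations hold.

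Let $\phi$ denote the metric, two-form and dilaton. Let $I$ be minus the action per unit time, including the usual surface term at infinity. On a static solution $I$ is the mass, because surface terms in the throat carry a factor $\rho$ and vanish. Write
$$I=I_0[\phi]+\varepsilon I_1[\phi,\mathcal W]+\varepsilon^2I_2[\phi,\mathcal W]+O(\varepsilon^3),\qquad \varepsilon=-\frac1{2Q^2},$$
where $I_2$ is the square of the Chern-Simons form.

Put $\phi=\phi_0+\varepsilon\phi_1+\dots$ and $\mathcal W=W+\varepsilon\mathcal W_1+\dots$, where $W$ is the sphaleron (5.6). Since $I_0$ is stationary in $\phi$ and $I_1$ is stationary in $\mathcal W$,
$$I=I_0+\varepsilon I_1+\varepsilon^2\Big[\tfrac12I_0''(\phi_1,\phi_1)+\partial_\phi I_1\cdot\phi_1+I_2\Big]+O(\varepsilon^3),\tag{6.1}$$
and $\phi_1$ extremizes the bracket. This use of stationarity is standard [14]. Here it has the further consequence that $\mathcal W_1$ drops out, so we may freeze $\mathcal W=W$.

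The Chern-Simons form of (5.6) vanishes identically. Hence $I_2=0$ and there is no source for the two-form. After reduction on $z$, the kinetic term of $W$ depends only on the three-dimensional metric and on $\sqrt{-g_{tt}}\,e^{-2\Phi}$. The correction $\phi_1$ therefore stays within the ansatz (3.1).

On this ansatz
$$I_0=\rho f\big|_\infty-\frac14\int L_0\,dx .$$
Define $\kappa=s-\vartheta s$. Then $\rho f|_\infty=Q\int d\rho\,\kappa/s^2$ and $dx=Q\,d\rho/(\rho\mu s^2)$. Adding the term (5.7) with reversed sign, at $w=2\rho-1$, we find
$$\frac{2I}Q=\int_0^1d\rho\left[\frac12\Big(\mu+\frac1\mu\Big)-\frac{(1-\mu\kappa)^2}{\mu s^2}+4\varepsilon\Big(\mu\rho^2s^2+\frac{2b^2}\mu\Big)\right].\tag{6.2}$$

Now set $\mu=1+\varepsilon u$ and $s=1-\rho+\varepsilon v$, with $v(1)=0$, and define
$$\gamma=\frac{u+v-\vartheta v}{(1-\rho)^2}.$$
Expanding (6.2) gives
$$\frac{2I}Q=1+12\varepsilon\int_0^1 b^2d\rho+\varepsilon^2\int_0^1d\rho\Big[\tfrac12u^2-(1-\rho)^2\gamma^2-4b^2u+8\rho^2(1-\rho)v\Big].\tag{6.3}$$
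Varying $v$ and $u$ yields
$$(\vartheta+2)\gamma=4\rho^2(1-\rho),\qquad u=2\gamma+4b^2.$$
The bounded solution is
$$\begin{aligned}\gamma&=\rho^2-\tfrac45\rho^3,\\ u&=6\rho^2-\tfrac{48}5\rho^3+4\rho^4,\\ v&=-\tfrac{34}{15}\rho+5\rho^2-\tfrac{17}5\rho^3+\tfrac7{15}\rho^4+\tfrac15\rho^5.\end{aligned}\tag{6.4}$$
These are polynomials, as section 4 requires.

The first-order term in (6.3) is $\frac25\varepsilon$. It agrees with the asymptotic formula (4.3), since $u(1)=\frac25$. For the second-order term we need
$$\int u^2=\frac{316}{1575},\quad\int(1-\rho)^2\gamma^2=\frac4{1575},\quad\int b^2u=\frac1{63},\quad\int\rho^2(1-\rho)v=-\frac{26}{1575}.$$
The quadratic terms in (6.3) sum to $\frac{22}{225}$ and the linear terms to $-\frac{44}{225}$, in the ratio required at an extremum. Thus $2M/Q=1+\frac25\varepsilon-\frac{22}{225}\varepsilon^2+\dots$, or
$$M=\frac Q2-\frac1{10\,Q}-\frac{11}{900\,Q^3}+O(Q^{-5}).\tag{6.5}$$
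The first correction is minus the sphaleron energy (5.8). Adding a real sphaleron restores $M=Q/2$, in agreement with section 5.

Reference [5] gives $-\alpha'/(40Q)=-1/(20Q)$ for this correction, so let us check it without using the Kaluza-Klein form. When $F$ is treated directly as a heterotic gauge field, the four-derivative terms of [13] that survive on (3.1) are the Riemann tensor squared and a quartic in $F$:
$$\Delta\mathcal L=\tfrac14R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}+c\,\frac{Q^4}{f^8}.$$

The constant $c$ can be read from the exact throat. At constant $f$ the field equations set $q^2$ equal to the extremum of
$$\frac2{f^2}-\frac{Q^2}{f^4}+\frac1{f^4}+c\,\frac{Q^4}{f^8},$$
which is $Q^{-2}+(1+c)Q^{-4}+\dots$. By (i), $q=1/Q$ exactly, so $c=-1$.

On the background (2.3) the Riemann tensor squared is $4[2\rho^2+(1+\rho)^2](1-\rho)^6/Q^4$. Therefore
$$\begin{aligned}\delta M&=-\frac14\int dx\,\rho f^2\Delta\mathcal L\\&=-\frac1{4Q}\int_0^1d\rho\,\Big\{\big[2\rho^2+(1+\rho)^2\big](1-\rho)^2-(1-\rho)^4\Big\}=-\frac1{10\,Q},\end{aligned}\tag{6.6}$$
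which confirms (6.5).

Equation (6.6) shows that the $F^4$ term contributes to the mass. In [5] its coefficient was left undetermined and its effect was removed by a change of radial coordinate. That change also acts on the $1/r$ terms from which the mass is read, and this appears to be the source of the difference.

## 7. Conclusions

The GPS throat opens onto flat space at every order in $\alpha'$. It does so uniquely within the original ansatz, and in closed form if a sphaleron is placed at the mouth. For the pure monopole solution both corrections in (6.5) lower the mass, which extends to the next order the sign discussed in connection with the weak gravity conjecture [15].

Several questions remain. We have not shown that the series converges, and we have not included world-sheet instantons. We have treated only the extremal solution, whose throat is the linear dilaton rather than the two-dimensional black hole. The closed-form solution is unstable, and we have not examined the stability of the mouth region of the pure monopole solution.

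Most importantly, our arguments say nothing about $Q=0,\pm1$. For $Q=1$, section 5 suggests an approach. Read as a type II background, (5.2) describes Kaluza-Klein monopoles and fivebranes whose numbers have product $2Q^2$. The degenerate remnant of [1], with a sphaleron added, should then correspond to two fivebranes at the center of a Taub-NUT space. Turning this suggestion into a construction would require control of that theory beyond perturbation theory.
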